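\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\B}{{\mathbb B}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\uD}{\underline\Delta}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\gve}{\varepsilon}
\newcommand{\skp}[1]{\langle#1\rangle}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Global Solutions of the Cahn-Hilliard Equation]
{Global Solutions of the Cahn-Hilliard Equation\\
on Manifolds with Conical Singularities\\ up to Dimension Twenty}
\author{Claude}
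\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cahn-Hilliard equation with the standard cubic nonlinearity on a
compact manifold with conical singularities of dimension at most $20$.
We show that, for real initial values, the short time solution of Roidos and
Schrohe exists for all times in the same Mellin-Sobolev spaces and is uniformly
bounded. No condition on the size of the data or on the shape of the cones is needed.

The proof tests the equation with a fractional time derivative of the solution
times a power of a Green potential. A new inequality for functions
of one variable shows that the cubic term then has the right sign.
\end{abstract}
\maketitle

\section{Introduction}
The Cahn-Hilliard equation describes how the two components of a mixture
segregate. For the quartic double well potential it reads
\begin{eqnarray}
\partial_tu+\Delta^2u+\Delta(u-u^3)&=&0,\quad t>0,\label{CH}\\
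u(0)&=&u_0.\label{IV}
\end{eqnarray}
We consider it on a manifold with conical singularities. This is a compact
connected manifold with boundary $\B$, of dimension $d=n+1\ge2$, whose metric is
$dx^2+x^2g_\partial$ in a collar $[0,1)\times\partial\B$.

The local theory is due to Roidos and Schrohe. Let $\lambda_1<0$ be the largest
nonzero eigenvalue of the Laplacian of $g_\partial$, and fix
\begin{equation}\label{param}
d\le p<\infty,\quad 2<q<\infty,\quad
\tfrac{n-3}2<\gamma<\min\Big\{-1+\sqrt{\big(\tfrac{n-1}2\big)^2-\lambda_1},\ \tfrac{n+1}2\Big\}.
\end{equation}
Denote by $\uD$ the Laplacian in the Mellin-Sobolev space
$X_0=\cH^{0,\gamma}_p(\B)$ with domain $\cH^{2,2+\gamma}_p(\B)\oplus\cE$. Here
$\cE$ consists of the products of a fixed cut-off function with the locally
constant functions on $\partial\B$. Put $X_q=(X_0,\cD(\uD^2))_{1-1/q,q}$.

\begin{theorem}\label{RS}{\rm(Roidos and Schrohe, \cite{RS1}, Sections 3 and 4)}
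The operator $\uD^2$ has maximal $L^r$-regularity on bounded intervals for all
$1<r<\infty$, and $X_q\hookrightarrow\cD(\uD)$. For each $u_0\in X_q$ there is a
$T>0$ such that \eqref{CH}, \eqref{IV} has a unique solution
\begin{equation}\label{class}
u\in L^q(0,T;\cD(\uD^2))\cap W^1_q(0,T;X_0)\cap C([0,T],X_q).
\end{equation}
\end{theorem}

Higher order Mellin-Sobolev spaces and warped cones were treated in \cite{RS2},
and short time solutions on manifolds with edges were found by Vertman
\cite{Ve}. The closest earlier work on long times is that of Lopes and Roidos.
They proved global existence for $d=2$ and $d=3$, with a further restriction on
$\gamma$, in \cite{LR1}, and constructed attractors in \cite{LR2}; see also
Schrohe's survey \cite{Sch}. On smooth domains, global existence for $d\le3$
goes back to Elliott and Zheng \cite{EZ}. The maximum norm bound of Caffarelli and
Muler \cite{CM} holds in every dimension, but for nonlinearities of linear
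growth.

We prove in Theorem \ref{main} that {\em for $d\le20$, all parameters
\eqref{param} and all real $u_0\in X_q$, one can take any $T$ in Theorem
$\ref{RS}$, and the solution is bounded on $[0,\infty)\times\B$}. Whether the
restriction on $d$ can be relaxed is not decided here; see Remark \ref{limit}.

The difficulty is one of scaling. Without its lower order term, \eqref{CH} is
invariant under $u\mapsto\lambda u(\lambda^4t,\lambda x)$. The energy is
critical for $d=4$. The familiar estimate of $\partial_tu$ in $H^{-1}$, see e.g.\
\cite{PZ}, is critical for $d=8$. Beyond that, neither estimate controls small
scales, and there is no maximum principle.

Our argument is as follows. With $A=-\Delta$, the leading part of the equation is
$$A^{-1}\partial_tu+Au+u^3=0.$$
We multiply it by $H^\theta M(D_t)u$. The function $H$ is a positive
supersolution which behaves like the Green function with a given pole, and $M$ is a Fourier
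multiplier in time of order $s$. In $L^2$ with weight $H^\theta$, the numerical
ranges of $A$ and $A^{-1}$ lie in a sector of half-angle $\arcsin\theta$. If
$M(\tau)$ has argument $\pi/4$ for large $\tau$, then both linear terms are
coercive for all $\theta<1/\sqrt2$. The resulting estimate is subcritical when
\begin{equation}\label{count}
(d-2)(1-\theta)<4s-2.
\end{equation}
It remains to control the cubic term. For $s\le3/2$ the operator $-M(D_t)$ can be chosen to
generate a Markov process, and monotonicity of $u\mapsto u^3$ suffices. This gives
$d\le15$. For larger $s$ some of the jump rates are negative. We show that the
cubic term nevertheless has the right sign for $s=20/11$, which gives $d\le20$.

Two of the ingredients have well-known ancestors. Time multipliers which preserve
the positivity of monotone nonlinearities were introduced in control theory by
O'Shea \cite{OS} and by Zames and Falb \cite{ZF}. Estimates in $L^2$ with singular power
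weights are a classical route to regularity for systems, see Koshelev \cite{Ko}.
To our knowledge, their combination for \eqref{CH} and the inequality in
Proposition \ref{cubic} are new.

Section 2 relates $\uD$ to the heat semigroup and collects the basic facts on
weak solutions. In Section 3 we construct the weights and the multiplier.
Section 4 is devoted to the cubic term. The a priori estimate and the main
theorem are proved in Section 5.

\section{Notation and Preliminary Results}
\subsection{The Laplacian and its heat semigroup}\label{heat}
Lebesgue spaces on $\B$ refer to the Riemannian measure. Their norms are
written $\|\cdot\|_r$, and $\skp{\cdot,\cdot}$ extends the $L^2$ scalar
product, which is antilinear in the second entry. Let $V$ be the space of all $f$
with $\|f\|_V^2=\|f\|_2^2+\|\nabla f\|_2^2<\infty$. The tips have capacity zero,
so $C^\infty_c(\B^\circ)$ is dense in $V$. We define $A:V\to V^*$ by
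$\skp{Af_1,f_2}=\skp{\nabla f_1,\nabla f_2}$ and use the same letter for the
associated selfadjoint operator. The semigroup $e^{-tA}$ is Markovian.

The Sobolev inequality holds on $\B$ with the Euclidean exponent, and
$V\hookrightarrow L^2$ is compact. For $d\ge3$ see \cite[Section 2.2]{ACM}; for
$d=2$ each tip has a neighborhood which is bi-Lipschitz equivalent to a disc.
By Davies' method \cite[Chapter 3]{Da}, the heat kernel is at most
$C\max\{1,t^{-d/2}\}\exp(-\mathrm{dist}^2/Ct)$. In particular,
\begin{equation}\label{ultra}
\|e^{-tA}\|_{L^1\to L^\infty}\le C\max\{1,t^{-d/2}\}.
\end{equation}
Balls of radius $r\le1$ have volume comparable to $r^d$. In this situation a
Gaussian bound implies that $e^{-zA}$ is bounded and holomorphic on $L^1$ in every
sector $|\arg z|\le\psi<\pi/2$, see \cite[Chapter 7]{Ou}. The holomorphic functional
calculus therefore gives, for $j=0,1,2,\ldots$ and $0<\sigma\le1$,
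\begin{equation}\label{bih}
\|A^je^{-\sigma A^2}\|_{L^1\to L^1}\le C_j\sigma^{-j/2},\qquad
\|A^je^{-\sigma A^2}\|_{L^1\to L^\infty}\le C_j\sigma^{-j/2-d/4}.
\end{equation}
The second bound follows from the first by factoring out
$(1+\sigma^{1/2}A)^{-N}$, $N>d/2$, and using \eqref{ultra}. By duality the first bound also
holds on $L^\infty$.

\subsection{Mellin-Sobolev spaces}
A function $f\in W^j_{p,loc}(\B^\circ)$ belongs to $\cH^{j,\gamma}_p(\B)$ if, near
$\partial\B$,
$$x^{d/2-\gamma}(x\partial_x)^i\partial_y^\alpha f\in L^p\Big(\frac{dx}x\,dy\Big),
\qquad i+|\alpha|\le j.$$

\begin{lemma}\label{mellin}
{\rm(a)} Multiplication is continuous on $\cD(\uD)$.

{\rm(b)} $L^\infty\hookrightarrow X_0\hookrightarrow L^\ell\hookrightarrow V^*$ for some
$\ell>d/2$.

{\rm(c)} $\cD(\uD)\hookrightarrow V\cap L^\infty$, and $Af=-\uD f$ for $f\in\cD(\uD)$.
\end{lemma}

\begin{proof}
By \eqref{param}, $\delta=\gamma+2-d/2$ lies in $(0,2)$. In the coordinates
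$(\log x,y)$, the spaces $X_0$ and $\cH^{2,2+\gamma}_p(\B)$ are $x^{\delta-2}L^p$ and
$x^\delta W^2_p$ near the boundary, and the volume element is $x^d\,d(\log x)\,dy$.
As $p\ge d$, the space $W^2_p$ is an algebra of bounded functions. This proves (a).
H\"older's inequality gives the first two embeddings in (b) for
$d/2<\ell<\min\{p,d/(2-\delta)\}$, and Sobolev's inequality gives the third.
H\"older's inequality also shows that $\nabla f\in L^2$ for $f\in\cD(\uD)$, because
$2\delta-2+d>0$. Finally, $Af$ and $-\uD f$ belong to $V^*$ and agree on
$C_c^\infty(\B^\circ)$.
\end{proof}

\subsection{Weak solutions}
Our multiplier looks into the future, so we need a continuation of the solution
before we know that it is regular. A {\em weak solution} is a real function $u$
with, locally in time, $u\in L^\infty(V\cap L^4)$, $\partial_tu\in L^2(V^*)$ and
\begin{equation}\label{weak}
\partial_tu=-A\mu,\qquad \mu=Au+u^3-u\in L^2(V).
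\end{equation}
The second equation is tested against $V\cap L^4$. By Lemma \ref{mellin}, real
solutions in the class \eqref{class} are weak solutions. We write $\bar\mu$ for the
mean value of $\mu$ over $\B$, and $\|f\|_{-1}=\|\nabla A^{-1}f\|_2$ for $f$ of mean
zero; $A^{-1}f$ is normalized to have mean zero as well.

\begin{lemma}\label{weaksol}
Let $u_0\in\cD(\uD^2)$ be real, so that $\mu_0=Au_0+u_0^3-u_0\in\cD(\uD)$. There is
a unique weak solution on $[0,\infty)$ with $u(0)=u_0$. Put $u=u_0$ and
$\mu=\mu_0$ for $t<0$. Then
\begin{gather*}
u\in L^\infty(\R;V\cap L^4),\quad u^3\in L^2_{loc}(\R;L^2),\quad
\partial_tu\in L^2(\R;V)\cap L^\infty(\R;V^*),\\
\bar\mu\in L^\infty(\R),\quad\partial_t\bar\mu\in L^2(\R),
\end{gather*}
and, with $u_h=u(\cdot+h)$,
\begin{equation}\label{diff}
\int_\R\int_\B(u_h^3-u^3)(u_h-u)\le Ch^2,\qquad h\in\R.
\end{equation}
Uniqueness also holds on every bounded time interval.
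\end{lemma}

\begin{proof}
These are the standard estimates. The Galerkin method with the eigenfunctions of
$A$ and the decay of the energy $\int\frac12|\nabla u|^2+\frac14(u^2-1)^2$ yield a
solution with constant mean, $u\in L^\infty(\R;V\cap L^4)$ and
$\int_\R\|\partial_tu\|_{-1}^2<\infty$. Testing the equation for $\mu$ with the
cubes of truncations of $u$ gives $\|u^3\|_2\le\|\mu+u\|_2$.

On the whole line we have $\partial_tu=-A(\mu-1_{t<0}\mu_0)$. Let $h>0$ and
$z=u_h-u$. We test the equation for $z$ with $A^{-1}z$ and use
$\|z\|_2^2\le\|\nabla z\|_2\|z\|_{-1}$ to find
$$\frac d{dt}\|z\|_{-1}^2+\|\nabla z\|_2^2+2\int_\B(u_h^3-u^3)z
\le\|z\|_{-1}^2+2\cdot1_{-h<t<0}\|\nabla\mu_0\|_2\|z\|_{-1}.$$
Here $z=0$ for $t\le-h$, and $\int_\R\|z\|_{-1}^2\le Ch^2$. Integration first gives
$\sup_t\|z\|_{-1}\le Ch$, and then \eqref{diff} and
$\int_\R\|\nabla z\|_2^2\le Ch^2$. This proves the assertions on $\partial_tu$. Those
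on $\bar\mu$ follow from \eqref{diff} and
$$\Big|\int_\B(u_h^3-u^3)\Big|^2\le\int_\B(u_h^2+u_hu+u^2)\int_\B(u_h^3-u^3)z.$$
The same computation for the difference of two solutions, together with
Gronwall's lemma, proves uniqueness.
\end{proof}

\section{The Linear Terms}
\subsection{The weights}\label{weights}
Fix $0\le\theta<1$. For $k\in L^\infty$ with $k\ge0$ and $\|k\|_1\le1$ we let
$$H=1+(1+A)^{-1}k,\qquad\phi=H^\theta.$$
Then $1\le H\in V\cap L^\infty$, $(1+A)H=1+k$ and $\|H\|_1\le1+\mathrm{vol}\,\B$. For
complex-valued $f\in V$ we define
$$\|f\|_\phi=\|\phi^{1/2}f\|_V,\qquad|f|_\phi=\|\phi^{1/2}f\|_2,\qquad
\fb(f)=\skp{(1+A)f,\phi f}.$$

\begin{lemma}\label{sector}
Multiplication by powers of $H$ is bounded on $V$. Moreover, with constants
independent of $k$:

{\rm(a)} $\Re\fb(f)\ge(1-\theta^2)\|f\|_\phi^2$ and $|\arg\fb(f)|\le\arcsin\theta$;

{\rm(b)} $|\skp{Af_1,\phi f_2}|\le C\|f_1\|_\phi\|f_2\|_\phi$;

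{\rm(c)} $\int k|f|\le\|H\|_\infty^{(1-\theta)/2}\|f\|_\phi$;

{\rm(d)} $|f|_\phi\le\gve\|f\|_\phi+C_\gve\|f\|_2$ for every $\gve>0$.
\end{lemma}

\begin{proof}
We begin with the usual Hardy inequality for a positive supersolution. Let
$\xi=\nabla H/H$. For bounded real $g\in V$, testing the equation for $H$ with $g^2/H$
gives
$$\int\frac kHg^2+\|g\xi\|_2^2\le2\|\nabla g\|_2\|g\xi\|_2+\|g\|_2^2.$$
Hence
\begin{equation}\label{hardy}
\|g\xi\|_2\le2\|g\|_V,\qquad\int\frac kHg^2\le\|g\|_V^2.
\end{equation}
By truncation this holds for all real $g\in V$, and the first assertion follows.

For $g_i=\phi^{1/2}f_i$ we have
$$\skp{Af_1,\phi f_2}=\int\Big(\nabla g_1-\frac\theta2g_1\xi\Big)\cdot
\Big(\nabla\bar g_2+\frac\theta2\bar g_2\xi\Big),$$
which proves (b). Now let $g=\phi^{1/2}f$, $X=\||g|\|_V$ and
$Y^2=\|g\|_V^2-X^2$. Since
$|\Im(\bar g\nabla g)|^2=|g|^2(|\nabla g|^2-|\nabla|g||^2)$, we obtain from
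\eqref{hardy}, applied to $|g|$,
\begin{gather*}
\Re\fb(f)=\|g\|_V^2-\tfrac{\theta^2}4\|g\xi\|_2^2\ge(1-\theta^2)X^2+Y^2,\\
|\Im\fb(f)|=\theta\Big|\int\xi\cdot\Im(\bar g\nabla g)\Big|\le2\theta XY
\le\frac\theta{\sqrt{1-\theta^2}}\Re\fb(f).
\end{gather*}
This is (a). Part (c) follows from \eqref{hardy} and
$(\int k|f|)^2\le\int kH^{-1}|g|^2\int kH^{1-\theta}$. Finally, compactness of
$V\hookrightarrow L^2$ gives $\|g\|_2\le\gve\|g\|_V+C_\gve\|g\|_1$, and
$\|g\|_1\le\|H\|_1^{1/2}\|f\|_2$. This proves (d).
\end{proof}

\subsection{The multiplier}\label{mult}
From now on,
$$s=\frac{20}{11},\qquad\rho=\tan\frac{7\pi}{44}=0.5460\ldots,\qquad
\nu(h)=\int_1^\infty\lambda^se^{-\lambda h}\,d\lambda,\quad h>0.$$
The function $h^{1+s}\nu(h)=\int_h^\infty y^se^{-y}dy$ is decreasing, and
$\int_0^\infty h^2\nu(h)\,dh<\infty$. We put
$$m_h(\tau)=1-e^{i\tau h}+i\tau h,\qquad
M(\tau)=\int_0^\infty\big(m_h(\tau)-\rho\,m_{-h}(\tau)\big)\nu(h)\,dh$$
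and $W(\tau)=(1+|\tau|)^{s-2}$.

\begin{lemma}\label{symbol}
We have $M(-\tau)=\overline{M(\tau)}$, $0<\arg M(\tau)<\pi/4$ for $\tau>0$, and
$\arg M(\tau)\to\pi/4$ as $\tau\to\infty$. Both $|M(\tau)|$ and
$\int_0^\infty|m_{\pm h}(\tau)|\nu(h)\,dh$ are comparable to $\tau^2W(\tau)$.
\end{lemma}

\begin{proof}
Let $\tau>0$. Then
$m_h-\rho m_{-h}=(1-\rho)(1-\cos\tau h)+i(1+\rho)(\tau h-\sin\tau h)$ has
nonnegative real and imaginary parts. So the two quantities in the last
assertion are comparable to each other. Integrating first in $h$ and then
substituting $\lambda=\tau y$, we find
$$M(\tau)=\tau^s\int_{1/\tau}^\infty y^{s-2}\,\frac{(1-\rho)y+i(1+\rho)}{1+y^2}\,dy.$$
This shows that $|M|$ is comparable to $\tau^2W$. Over $(0,\infty)$, the real
and imaginary parts of the integral are
$$\frac{\pi(1-\rho)}{2\sin(\pi/11)}\quad\text{and}\quad\frac{\pi(1+\rho)}{2\cos(\pi/11)}.$$
They are equal, because $(1-\rho)/(1+\rho)=\tan(\pi/11)$. The difference of the
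two integrands changes sign once, from negative to positive. Hence
$\Re M>\Im M>0$.
\end{proof}

\section{The Cubic Term}
Let $R(f_1,f_2)=\frac14f_2^4-\frac14f_1^4-f_1^3(f_2-f_1)\ge0$. Note that
\begin{equation}\label{Rsym}
R(f_1,f_2)+R(f_2,f_1)=(f_2^3-f_1^3)(f_2-f_1).
\end{equation}
For a measurable function $f:\R\to\R$ we define
$$J_\pm(f)=\int_0^\infty\int_\R R\big(f(t),f(t\pm h)\big)\,dt\,\nu(h)\,dh.$$

\begin{proposition}\label{cubic}
If $J_+(f)$ and $J_-(f)$ are finite, then $J_+(f)\ge\rho J_-(f)$.
\end{proposition}

The best constant in the pointwise comparison of $R(f_1,f_2)$ with $R(f_2,f_1)$ is
$2-\sqrt3<\rho$. The gain comes from a subadditivity property of level crossings.

\begin{proof}
Put $a=0.74$. As $\rho<a^2=0.5476$, it suffices to show $J_+\ge a^2J_-$.

{\em Step 1: Level crossings.} For $f_1<f_2$, the numbers $R(f_1,f_2)$ and
$R(f_2,f_1)$ are the integrals of $3\xi^2$ and $3\eta^2$, respectively, over
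$\{f_1\le\xi<\eta<f_2\}$. After a translation in $t$, the integrand of $J_-$ is
$R(f(t+h),f(t))$. The pairs $(t,h)$ with $f(t)<f(t+h)$ thus contribute to
$J_+-a^2J_-$ the amount
$$3\iint_{\xi<\eta}(\xi^2-a^2\eta^2)K(\xi,\eta)\,d\xi\,d\eta,$$
where
$$K(\xi,\eta)=\int_0^\infty\big|\{t:f(t)\le\xi,\ f(t+h)>\eta\}\big|\,\nu(h)\,dh.$$
The remaining pairs contribute the same expression for $-f$. Define
$$P(r)=\int_0^\infty c^3K(rc,c)\,dc\quad(r<1),\qquad
Q(r)=\int_0^\infty c^3K(-c,-rc)\,dc\quad(0\le r<1).$$
Splitting the double integral according to the sign of $\eta$, we see that we
have to prove
\begin{equation}\label{goal}
\int_{-\infty}^1(r^2-a^2)P(r)\,dr+\int_0^1(1-a^2r^2)Q(r)\,dr\ge0.
\end{equation}
Both $P$ and $Q$ are nondecreasing. They are integrable by assumption, hence finite.

For $\xi<\zeta<\eta$ and $0\le\lambda\le1$ we claim that
\begin{equation}\label{series}
K(\xi,\eta)\le\lambda^sK(\xi,\zeta)+(1-\lambda)^sK(\zeta,\eta).
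\end{equation}
For $\lambda=0,1$ this is monotonicity. Otherwise we distinguish the cases
$f(t+\lambda h)>\zeta$ and $f(t+\lambda h)\le\zeta$, take $\lambda h$ and
$(1-\lambda)h$, respectively, as new variables, and use
$\nu(h/\lambda)\le\lambda^{1+s}\nu(h)$.

{\em Step 2: Comparison with a power.} Let $\beta=4/(s-1)=44/9$,
$\omega(r)=(1-r^\beta)^{1-s}$ and $Z=P/\omega$ on $[0,1)$. For $0\le r<y<1$,
\eqref{series} gives $P(r)\le\lambda^sy^{-4}P(r/y)+(1-\lambda)^sP(y)$. With
$\lambda=(y^\beta-r^\beta)/(1-r^\beta)$ this becomes
$$Z(r)\le\lambda Z(r/y)+(1-\lambda)Z(y).$$
Taking $r=0$, and inductively $r=y^j$, we obtain
\begin{equation}\label{Z}
P(0)\le Z(y),\qquad Z(y^j)\le Z(y),\quad j=1,2,\ldots.
\end{equation}
Likewise $Q(0)\le\lambda^sQ(y)+(1-\lambda)^sy^{-4}Q(0)$, and $\lambda=1-y^\beta$
yields $Q(y)\ge\omega(y)Q(0)$.

The moments $I_j=\int_0^1r^j\omega(r)\,dr=\frac9{44}B\big(\frac{9(j+1)}{44},\frac8{44}\big)$
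are Beta integrals. By the reflection formula,
$$\frac{I_2}{I_0}=\frac{\sin(9\pi/44)}{\sin(27\pi/44)}\in(0.6395,\,0.64).$$
By Euler's product, with $\alpha_1=9/44$ and $\alpha_2=8/44$,
$$I_0=\frac{17}8\prod_{j\ge1}\Big(1-\frac{\alpha_1\alpha_2}{(j+\alpha_1)(j+\alpha_2)}\Big)
\ge\frac{17}8\Big(1-\alpha_1\alpha_2\Big(\frac1{1.4}+\frac{\pi^2}6-1\Big)\Big)>2.$$
Consequently $I_2-a^2I_0>0.1838$, and
\begin{equation}\label{part1}
\int_0^1(1-a^2r^2)Q(r)\,dr\ge(I_0-a^2I_2)\,Q(0)\ge1.299\,Q(0).
\end{equation}

{\em Step 3: The range $0<r<1$.} Let $Z_*$ be the infimum of $Z$ on $[0.99,1)$. By
\eqref{Z}, $Z_*\ge P(0)$. Given $0<r<a$ and $0.99\le y<1$, choose $j\ge1$ with
$r\le y^j<r/0.99$. Then $P(r)\le P(y^j)\le\omega(r/0.99)Z(y)$, so that
$P(r)\le\omega(r/0.99)Z_*$. It follows that
\begin{equation}\label{S}
\int_0^1(r^2-a^2)P(r)\,dr\ge(S_1-S_2)Z_*+P(0)\int_a^{0.99}(r^2-a^2)\omega(r)\,dr
\end{equation}
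with
$$S_1=\int_{0.99}^1(r^2-a^2)\omega(r)\,dr,\qquad S_2=\int_0^a(a^2-r^2)\omega(r/0.99)\,dr.$$
From $1-r^\beta\le\beta(1-r)$ we get
$$S_1\ge0.4325\cdot\tfrac{11}2\,\beta^{-9/11}\,10^{-4/11}>0.28.$$
On $[0,a]$ the function $X=(r/0.99)^\beta$ satisfies $X\le\frac14(r/a)^4$, and so
$\int_0^a(a^2-r^2)X\,dr\le a^3/70<0.0058$. On this interval we also have
$$\omega(r/0.99)\le1+\tfrac43X,\qquad
\omega(r/0.99)-\omega(r)\le2(X-r^\beta)\le\tfrac1{10}X.$$
The first inequality shows that $S_2\le\frac23a^3+0.0078<0.28<S_1$. Hence we may
replace $Z_*$ by $P(0)$ in \eqref{S}. The second then gives
\begin{equation}\label{part2}
\int_0^1(r^2-a^2)P(r)\,dr\ge(I_2-a^2I_0-0.0006)\,P(0)\ge0.183\,P(0).
\end{equation}

{\em Step 4: The range $r<0$.} The values $r<-a$ contribute a nonnegative amount
to \eqref{goal}. For $0<r<a$, \eqref{series} with $\zeta=0$ gives
$$P(-r)\le\lambda^sP(0)+(1-\lambda)^sr^{-4}Q(0).$$
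We choose $\lambda=1$ on $(0,0.32)$, $\lambda=\frac12$ on $(0.32,0.48)$ and
$\lambda=0$ on $(0.48,a)$. The integrals of $a^2-r^2$ over the first two intervals
are less than $0.1644$ and $0.0617$. Those of $(a^2-r^2)r^{-4}$ over the last two are
less than $2.879$ and $0.469$. Since $2^{-s}<0.284$,
\begin{equation}\label{part3}
\int_0^a(a^2-r^2)P(-r)\,dr\le0.182\,P(0)+1.29\,Q(0).
\end{equation}
Now \eqref{goal} follows from \eqref{part1}, \eqref{part2} and \eqref{part3}.
\end{proof}

\section{The Nonlinear Equation}
\subsection{The weighted estimate}
In this subsection $u$ is the weak solution of Lemma \ref{weaksol}, and $d$ is
arbitrary. We write
$$w=\partial_tu,\qquad v=-A^{-1}w,\qquad v_0=\mu_0-\bar\mu_0.$$
Both $w$ and $v$ belong to $L^2(\R;V)$, and $\mu=\bar\mu+v+1_{t<0}v_0$. Hence
\begin{equation}\label{eq}
u^3+(Au-u-\bar\mu)-v-1_{t<0}v_0=0,\qquad t\in\R.
\end{equation}
The Fourier transform in time is $\hat f(\tau)=(2\pi)^{-1/2}\int e^{-i\tau t}f(t)\,dt$.

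\begin{proposition}\label{key}
Let $0\le\theta<1/\sqrt2$. There is a constant $C$ such that, for all $k$ as in
Section $\ref{weights}$,
$$\int_\R(1+|\tau|)^{s-1}\|\hat v(\tau)\|_\phi^2\,d\tau\le C.$$
\end{proposition}

\begin{proof}
{\em Step 1: An identity for fixed $h\in\R$.} In this step constants may depend
on $k$. We use the abbreviations
$$\hat u=\frac{\hat w}{i\tau}=\frac i\tau A\hat v,\qquad
\hat e=\frac{\widehat{\partial_t\bar\mu}}{i\tau}.$$
The function $D_h=u-u_h+hw$ has Fourier transform $m_h\hat u$. It is the time
derivative of
$$z_h(t)=-\int_0^h(h-y)w(t+y)\,dy,\qquad z_h\in W^1_2(\R;V).$$
Choose $\chi\in C_c^\infty(\R)$ with $\chi=1$ near $0$ and put $\chi_L(t)=\chi(t/L)$. We
multiply \eqref{eq} by $\chi_L\phi D_h$, integrate over $\R\times\B$, and let
$L\to\infty$.

With $F=u^4/4$ we have $u^3D_h=R(u,u_h)+F-F_h+h\partial_tF$. As $\int_\B\phi F$ is
bounded in $t$, the last three terms contribute
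$$\int_\R\big(\chi_L(t)-\chi_L(t-h)-h\chi_L'(t)\big)\int_\B\phi F\,dt=O(1/L).$$
The cubic term therefore tends to
$$N(h)=\int_\R\int_\B\phi\,R(u,u_h).$$
By \eqref{diff} and \eqref{Rsym}, $0\le N(h)\le Ch^2$.

The function $G=Au-u-\bar\mu$ is bounded in $V^*$, and $\partial_tG\in L^2(\R;V^*)$.
Since $\|\chi_L'\|_{L^2}\to0$, an integration by parts shows that its contribution
tends to $-\int\skp{\partial_tG,\phi z_h}\,dt$. The last two terms of \eqref{eq} give
$-\int\skp{v,\phi D_h}\,dt$ and $-\skp{v_0,\phi z_h(0)}$. By Plancherel's theorem and
Fourier inversion,
\begin{equation}\label{id}
N(h)+\int_\R\overline{m_h}\,(\Phi_1+\Phi_2+\Phi_3+\Phi_4)\,d\tau=0,
\end{equation}
where
\begin{gather*}
\Phi_1=\fb(\hat u),\qquad
\Phi_2=-\skp{\hat v,\phi\hat u}=\frac i\tau\Big(\overline{\fb(\hat v)}-|\hat v|_\phi^2\Big),\\
\Phi_3=-2|\hat u|_\phi^2-\skp{\hat e,\phi\hat u},\qquad
\Phi_4=-\frac i{\sqrt{2\pi}\,\tau}\skp{v_0,\phi\hat u}.
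\end{gather*}
Note that, by Lemma \ref{sector}(b),
\begin{equation}\label{Phi4}
|\Phi_4|\le\tau^{-2}|\skp{A\hat v,\phi v_0}|\le C\tau^{-2}\|\hat v\|_\phi\|v_0\|_\phi
\end{equation}
with $C$ independent of $k$.

{\em Step 2: Integration in $h$.} First take $\phi=1$ and $h>0$. Since
$|m_h|\le\tau^2h^2$, the contributions of $\Phi_1$ and $\Phi_3$ to \eqref{id} are
$O(h^2)$. So is that of $\Phi_4$, which equals $-\skp{v_0,z_h(0)}$, because
$w\in L^\infty(\R;V^*)$. The real part of \eqref{id} thus yields
$$\int_\R\frac{\tau h-\sin\tau h}\tau\,\|\nabla\hat v\|_2^2\,d\tau\le Ch^2,
\quad\text{and so}\quad\int_{|\tau|\ge2/h}\|\nabla\hat v\|_2^2\,d\tau\le Ch.$$
As $s-1<1$ and $v$ has mean zero, $\int(1+|\tau|)^{s-1}\|\hat v\|_V^2\,d\tau$ is
finite. Therefore
\begin{eqnarray*}
X&=&\int_\R W\big(\|\hat w\|_\phi^2+(1+|\tau|)\|\hat v\|_\phi^2\big)\,d\tau,\\
Y&=&\int_\R\big(\|\hat w\|_2^2+(1+|\tau|)^{s-1}\|\hat v\|_2^2+|\tau\hat e|^2\big)\,d\tau
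\end{eqnarray*}
are finite for every $k$, and $Y$ does not depend on $k$. Moreover, $s<2$ implies
\begin{equation}\label{CS}
\int_\R W\|\hat v\|_\phi\,d\tau\le\Big(\int_\R(1+|\tau|)^{s-3}d\tau\Big)^{1/2}X^{1/2}\le CX^{1/2}.
\end{equation}
Hence $\tau^2W\Phi_j$ is integrable for $j=1,\ldots,4$.

We subtract $\rho$ times \eqref{id} for $-h$ from \eqref{id} for $h$ and integrate
against $\nu(h)\,dh$. Fubini's theorem applies by Lemma \ref{symbol}. For almost
every point of $\B$, the values $J_\pm$ of $u$, as a function of time, are finite by
\eqref{diff}. Proposition \ref{cubic} then shows that
$$\int_0^\infty\big(N(h)-\rho N(-h)\big)\nu(h)\,dh=\int_\B\phi\,\big(J_+(u)-\rho J_-(u)\big)\ge0.$$
We arrive at
\begin{equation}\label{ineq}
\Re\int_\R\overline M\,(\Phi_1+\Phi_2+\Phi_3+\Phi_4)\,d\tau\le0.
\end{equation}

{\em Step 3: Coercivity.} From now on all constants are independent of $k$. Let
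$\vartheta=\arcsin\theta<\pi/4$. We combine Lemma \ref{sector}(a) with Lemma
\ref{symbol}. The argument of $\overline M\Phi_1$ is at most
$\pi/4+\vartheta<\pi/2$ in modulus, so
$$\Re\big(\overline M\Phi_1\big)\ge cW\|\hat w\|_\phi^2,\qquad\tau\ne0.$$
The argument of $i\overline M/\tau$ has modulus $\pi/2-|\arg M|$, which tends to
$\pi/4$. Hence there is a $\tau_0\ge1$ such that
$$\Re\Big(\frac{i\overline M}\tau\,\overline{\fb(\hat v)}\Big)\ge c(1+|\tau|)W\|\hat v\|_\phi^2,
\qquad|\tau|\ge\tau_0.$$
For $|\tau|\le\tau_0$ the left hand side is $O(\|\hat v\|_\phi^2)$. Inserting these
bounds, \eqref{Phi4} and \eqref{CS} into \eqref{ineq}, and using $\|\phi\|_1\le C$ in
$\Phi_3$, we obtain
$$X\le C\int_{|\tau|\le\tau_0}\|\hat v\|_\phi^2\,d\tau
+C\int_\R W\big(|\hat w|_\phi^2+|\tau||\hat v|_\phi^2\big)\,d\tau+CY+C\|v_0\|_\phi X^{1/2}.$$
By Lemma \ref{sector}(d), the second integral is at most $\gve X+C_\gve Y$. The same
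is true of the first. Indeed, $(1+A)\hat v=\hat v-\hat w$ and Lemma \ref{sector}(a)
give $\|\hat v\|_\phi^2\le C(|\hat v|_\phi^2+|\hat w|_\phi^2)$, and we apply (d) again.
Thus $X\le C(Y+\|v_0\|_\phi^2)$.

Finally, $v_0\in\cD(\uD)$. By Lemma \ref{mellin}, $v_0$ is bounded and
$f=|(1+A)v_0|$ lies in $L^\ell$ with $\ell>d/2$. So $(1+A)^{-1}f$ is bounded by
\eqref{ultra}, and
$$\|v_0\|_\phi^2\le C|\fb(v_0)|\le C\|v_0\|_\infty\int fH
\le C\|v_0\|_\infty\big(\|f\|_1+\|(1+A)^{-1}f\|_\infty\big).$$
The right hand side is independent of $k$.
\end{proof}

\subsection{Averages at small scales}
For $0<r\le1$ let
$$\cK_r=\{k\in L^\infty:\ k\ge0,\ \|k\|_1\le1,\ \|k\|_\infty\le r^{-20}\}.$$
The next estimate is subcritical, since the scale invariant bound would be $C/r$.

\begin{corollary}\label{morrey}
Let $d\le20$ and let $u$ be as in Lemma $\ref{weaksol}$. There are $\kappa\in(0,1)$ and
$C$ such that
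$$\frac1{r^4}\int_I\int_\B k|u|\,dt\le Cr^{-1+\kappa}$$
for all $0<r\le1$, all $k\in\cK_r$ and all intervals $I\subset[0,\infty)$ of length
$r^4$.
\end{corollary}

\begin{proof}
As $2\cdot70^2<99^2$, we can choose $70/99<\theta<1/\sqrt2$. Then the number $\kappa$
defined by
$$3-3\kappa=9(1-\theta)+\frac4{11}$$
lies in $(0,1)$. For $k\in\cK_r$, \eqref{ultra} gives
$\|e^{-tA}k\|_\infty\le\min\{r^{-20},C(1+t^{-10})\}$, and therefore
$\|H\|_\infty\le Cr^{-18}$.

Proposition \ref{key} bounds $v$ in the Sobolev space of order
$(s-1)/2=9/22$ on $\R$, with values in the Hilbert space $(V,\|\cdot\|_\phi)$. By
Sobolev's embedding, $\|v(\cdot)\|_\phi$ is bounded in $L^{11}(\R)$, uniformly in
$k$. For $t>0$ we have $\mu=\bar\mu+v$ with bounded $\bar\mu$. Lemma \ref{sector}(c)
and H\"older's inequality yield
\begin{equation}\label{mu}
\frac1{r^4}\int_I\int_\B k|\mu|\,dt\le C+Cr^{-9(1-\theta)}r^{-4/11}\le Cr^{-3+3\kappa}.
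\end{equation}

To pass from $\mu$ to $u$, let $\Lambda\ge1$ and
$U=2\Lambda+(\Lambda^2+A)^{-1}|\mu|$. We have $(\Lambda^2+1)\xi-\xi^3\le2\Lambda^3$ for
$\xi\ge0$. So on the set $\{u>U\}$,
$$(\Lambda^2+A)(u-U)=\mu-|\mu|+(\Lambda^2+1)u-u^3-2\Lambda^3\le0.$$
Testing with $(u-U)_+$ shows that $u\le U$, and in the same way $-u\le U$. The
operator $\Lambda^2(\Lambda^2+A)^{-1}$ is symmetric and maps $\cK_r$ into itself. By
\eqref{mu}, the average in question is therefore at most
$2\Lambda+C\Lambda^{-2}r^{-3+3\kappa}$. We choose $\Lambda=r^{-1+\kappa}$.
\end{proof}

\subsection{Global existence}
\begin{theorem}\label{main}
Let $2\le\dim\B\le20$, and let $p$, $q$ and $\gamma$ satisfy \eqref{param}. For
every real $u_0\in X_q$, the problem \eqref{CH}, \eqref{IV} has a unique solution
on $[0,\infty)$ such that
$$u\in L^q(0,T;\cD(\uD^2))\cap W^1_q(0,T;\cH^{0,\gamma}_p(\B))\cap C([0,T],X_q)
\quad\text{for all }T>0.$$
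Moreover, $\sup_{t\ge0}\|u(t)\|_\infty<\infty$.
\end{theorem}

\begin{proof}
Let $u$ be the maximal solution furnished by Theorem \ref{RS}, defined on
$[0,T^*)$. It is real by uniqueness. It is bounded on compact subintervals, and
$u(t)\in\cD(\uD^2)$ for almost all $t$. After a shift in time we may therefore assume
that $u_0\in\cD(\uD^2)$. Then $u$ agrees on $[0,T^*)$ with the weak solution of Lemma
\ref{weaksol}, and Corollary \ref{morrey} applies.

{\em The maximum norm.} Fix $T<T^*$ and let
$S=\max\{1,\sup_{t\le T}\|u(t)\|_\infty\}$. The constants below do not depend on $T$.
For $0<\sigma\le\min\{1,t\}$ and $t\le T$, expansion in eigenfunctions of $A$ gives
$$u(t)=e^{-\sigma A^2}u(t-\sigma)-\int_0^\sigma Ae^{-yA^2}(u^3-u)(t-y)\,dy.$$
By \eqref{bih}, the integral is at most $C\sigma^{1/2}S^3$ in $L^\infty$.

Let $0<r\le1/2$. If $t\le2r^4$, we take $\sigma=t$ and obtain
$\|u(t)\|_\infty\le C\|u_0\|_\infty+Cr^2S^3$. If $t>2r^4$, let $\|k_0\|_1\le1$ and put
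$$k_1=|e^{-r^4A^2}k_0|+\int_{r^4}^{2r^4}|A^2e^{-\sigma A^2}k_0|\,d\sigma.$$
Then $|e^{-\sigma A^2}k_0|\le k_1$ for $r^4\le\sigma\le2r^4$, and $k_1/C\in\cK_r$ by
\eqref{bih}. We average over these $\sigma$ and use Corollary \ref{morrey}:
$$|\skp{u(t),k_0}|\le\frac1{r^4}\int_{r^4}^{2r^4}\int_\B k_1|u(t-\sigma)|\,d\sigma+Cr^2S^3
\le Cr^{-1+\kappa}+Cr^2S^3.$$
Taking the supremum over $k_0$ and $t$, we conclude that
$$S\le C_1\big(1+r^{-1+\kappa}+r^2S^3\big),\qquad0<r\le1/2.$$
Choose $r=\gve/S$ with $\gve\le1/2$ and $C_1\gve^2\le1/2$. Then
$S\le C+CS^{1-\kappa}$. Hence $u$ is bounded on $[0,T^*)\times\B$.

{\em Continuation.} Suppose that $T^*<\infty$. By Lemma \ref{mellin}(b),
$f=u^3-u$ belongs to $L^\infty(0,T^*;X_0)$. For $c$ in the resolvent set of $\uD$,
the function $y=(c-\uD)^{-1}(u-e^{-t\uD^2}u_0)$ solves
$$\partial_ty+\uD^2y=\uD(c-\uD)^{-1}f,\qquad y(0)=0.$$
Maximal $L^{3q}$-regularity gives $y\in L^{3q}(0,T^*;\cD(\uD^2))$, and so
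$u\in L^{3q}(0,T^*;\cD(\uD))$. By Lemma \ref{mellin}(a),
$\uD f\in L^q(0,T^*;X_0)$. Now maximal $L^q$-regularity shows that $u$ belongs to the
class \eqref{class} with $T=T^*$. In particular $u(T^*)\in X_q$, and Theorem
\ref{RS} extends $u$ beyond $T^*$. This contradiction completes the proof.
\end{proof}

\begin{remark}\rm
The description of $\cD(\uD^2)$ in \cite[Section 3.2]{RS1} now gives the
asymptotics of $u$ at the tips on the whole time axis. By the smoothing results of
\cite{LR1}, $u$ is smooth on $(0,\infty)\times\B^\circ$.

Apart from the regularity of $u_0$, the bound for the maximum norm uses only the
properties of $A$ listed in Section \ref{heat}. The same proof therefore bounds
classical solutions on closed manifolds, and on smooth bounded domains with Neumann
boundary conditions, in all dimensions $d\le20$.
\end{remark}

\begin{remark}\label{limit}\rm
We have proved neither global existence nor blow-up for $d\ge21$. Proposition
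\ref{key} remains true there, but it is no longer subcritical. Coercivity of the two
linear terms requires $\arcsin\theta<\arg M<\pi/2-\arcsin\theta$ at high frequencies,
which forces $\theta<1/\sqrt2$. By \eqref{count}, the case $d=21$ would then need
$s>1.89$. A formal test with the functions $c_\pm|t|^{(s-1)/4}$, $\pm t>0$, suggests
that the analog of Proposition \ref{cubic} fails for such $s$. This is only a
heuristic, but it indicates that a different type of multiplier is needed to go
further.
\end{remark}

\end{document}
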